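\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IN}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\assertion}[1]{\par\smallskip\noindent{\sl Assertion} #1.\ }
\begin{document}

\centerline{\bf CONTRACTIVE PROJECTIONS ON SEQUENCE SPACES}
\centerline{\bf WITH ABSOLUTE AND NEARLY ABSOLUTE NORMS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
\begin{quote}\sl
Let $0\le\gamma\le1$. Call a basis of a real or complex Banach space
$\gamma$-absolute if the norm does not increase when some of the coordinates
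are multiplied by scalars of modulus at most $\gamma$ and the others are left
unchanged. For $\gamma=1$ these are the 1-unconditional bases, and by a
theorem of Kalton and Wood the existence of such a basis passes to
1-complemented subspaces of complex spaces. We prove that for every $\gamma$,
and over either field, the range of a contractive projection has a Schauder
basis. On the other hand, for every $\gamma<1$ we construct a space with a
$\gamma$-absolute basis and a projection $P$ with $\|P\|=\|I-P\|=1$ whose
range has no unconditional basis, with any constant. In the complex case,
therefore, $\gamma=1$ is the only value for which 1-complemented subspaces
must have unconditional bases.
\end{quote}

\head{1. Introduction}

Let $X$ be a Banach space over $\IF=\IR$ or $\IC$ with a basis $(e_i)$, and
let $0\le\gamma\le1$. We consider the condition
\begin{equation}\label{abs}
\Big\|\sum_i\lambda_ix_ie_i\Big\|\le\Big\|\sum_ix_ie_i\Big\|
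\quad\hbox{whenever, for each $i$, \ $\lambda_i=1$ or $|\lambda_i|\le\gamma$.}
\end{equation}
For $\gamma=1$ it says that the norm is absolute, i.e., that the basis is
1-unconditional. Our subject is how much of this structure survives in the
range of a projection of norm one.

For complex spaces with absolute norms the answer is complete. Using
hermitian operators, Kalton and Wood \cite{KW} determined the surjective
isometries and proved that every 1-complemented subspace has a
1-unconditional basis; see also \cite{R2}. Both results fail for real
scalars. Li and Randrianantoanina \cite{LR} give examples of real isometries
with no complex counterpart, and Benyamini, Flinn and Lewis \cite{BFL} give a
1-complemented subspace with no 1-unconditional basis. The positive real
results known to us need additional hypotheses. They include the work of
Rosenthal \cite{Ro} on sums of Hilbert spaces and that of Randrianantoanina
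\cite{R1} on subspaces of finite codimension in $p$-convex spaces.

Behind these investigations lies the question whether complemented subspaces
inherit unconditional bases \cite[Problem 1.2]{R3}. Albiac and Ansorena
\cite{AA} show that they do in certain spaces with few operators. The
analogous question for Banach lattices was answered in the negative by de
Hevia, Mart\'{\i}nez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST}.
The surveys \cite{R3,HT} contain further history.

The contractive problem is more rigid than the isomorphic one. An equivalent
norm can always make a given projection contractive, or make a given
unconditional basis satisfy (\ref{abs}). To do both at once, one needs a
uniform bound on all products, of any length, of the projection and the
multipliers in (\ref{abs}). Both of our theorems come from the study of these
products.

The first theorem says that under (\ref{abs}), with any $\gamma$, every
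1-complemented subspace has a Schauder basis. In particular this holds in all
real spaces with 1-unconditional bases. The second and main theorem says that
for every $\gamma<1$ such a subspace may have no unconditional basis at all,
even if the complementary projection is contractive as well. For complex
scalars, the two theorems and that of Kalton and Wood decide, for every
$\gamma\in[0,1]$, whether the range must have a basis and whether it must
have an unconditional one. For real scalars one case remains: we do not know
whether there is always an unconditional basis when $\gamma=1$.

Section 2 contains the existence of a basis (Theorem 2.3). In Section 3 we
study products of diagonal matrices and the orthogonal projection onto
$\{x\in\IF^n:\sum x_a=0\}$. The main point is that every such product acts
almost diagonally on vectors which are spread over many separated scales. In
Section 4 we use this to construct the example (Theorem 4.1). The norm is
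defined by the method of Gowers and Maurey \cite{GM,GM2}, in the mixed
Tsirelson form of \cite{AD} and with the coding of \cite{MR}. An
unconditional basis of the range would force $n$ independent vectors into a
space of dimension $n-1$. This count was suggested by the use of projections
onto constant functions, the so-called ghost projections, in \cite{HLS}.

Throughout, $|x|$ and $\ip xz$ denote the Euclidean norm and inner product,
and $\one=(1,\dots,1)$. The coordinate projection onto a set $A$ is written
$1_A$.

\head{2. Bases in Ranges of Contractive Projections}

\head{Definition 2.1} A basis which satisfies (\ref{abs}) is called
{\it $\gamma$-absolute}.

The condition becomes stronger as $\gamma$ increases. It relates to the usual
notions as follows.
\begin{enumerate}
\item A basis is $0$-absolute exactly when all its coordinate projections are
contractive, i.e., when it is 1-suppression unconditional.
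\item If $\gamma>0$, a $\gamma$-absolute basis has unconditional constant at
most $1/\gamma$.
\end{enumerate}

Let $P$ be a contractive projection on a space $X$ with a $0$-absolute basis,
and let $Y=PX$. Define operators on $Y$ by $T_iy=e_i^*(y)Pe_i$, and put
$T_A=\sum_{i\in A}T_i$ for finite $A$. Then $I-T_A=P(I-1_A)|_Y$ is a
contraction, and $T_{\{1,\dots,N\}}\to I$ strongly. The passage below from a
rank one operator to a contractive projection onto a hyperplane is an idea of
Flinn (see \cite{Ro} and \cite[Section 3]{KR}).

\head{Proposition 2.2} {\sl For every finite set $A$ there are projections
$I=F_0,F_1,\dots,F_m$ on $Y$ such that $F_kF_l=F_lF_k=F_l$ for $k\le l$, each
$F_{k-1}-F_k$ has rank one, and
$$\|F_k\|\le3,\qquad \|F_m\|\le1,\qquad F_mT_A=0.$$}

{\sl Proof.} By a word we mean a nonempty product of operators $T_i$ with
$i\in A$. Put $E_0=I$, and suppose that a contractive projection $E_k$ has
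been chosen. If $E_kwE_k\ne0$ for some word $w=T_{i_1}\cdots T_{i_r}$, take
one with $r$ minimal. Then
$$E_k(I-T_{i_1})\cdots(I-T_{i_r})E_k=E_k-K,$$
where $K=\pm E_kwE_k$ has rank one. So $I-K$ is a contraction on $E_kY$.

Write $K^2=\lambda K$. We have $\lambda\ne0$, because otherwise the powers
$(I-K)^N=I-NK$ would be unbounded. Hence on $E_kY$ the Ces\`aro means of the
powers of $I-K$ converge to the contractive projection $I-K/\lambda$. Put
$E_{k+1}=E_k-K/\lambda$.

Let $V={\rm span}\{Pe_i:i\in A\}$. The range of $K$ lies in $E_kV$, so
$\dim E_{k+1}V<\dim E_kV$. The construction therefore stops at a projection
$E=E_m$ with $EwE=0$ for every word $w$.

The Ces\`aro means of the powers of $I-T_A$ are contractions in a finite
dimensional algebra. Let $G$ be a cluster point of them. Then $\|G\|\le1$,
$GT_A=0$ and $EGE=E$. Thus $F=EG$ is a contractive projection onto $EY$, and
$FT_A=0$. Define
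$$F_k=F+(I-F)E_k .$$
This is a projection onto $E_kY$ of norm at most 3, and $F_0=I$, $F_m=F$. For
$k\le l$ we have $FF_k=F$ and $(I-F)E_lF_k=(I-F)E_l$, so $F_lF_k=F_l$. Also
$F_kF_l=F_l$, because the ranges decrease. \qed

\head{Theorem 2.3} {\sl Let $X$ be a real or complex Banach space with a
$\gamma$-absolute basis, $0\le\gamma\le1$. Then the range $Y$ of any
contractive projection $P$ on $X$ has a Schauder basis with basis constant at
most $4$.}

{\sl Proof.} Let $(y_s)$ be dense in $Y$, and put $G_1=I$. Suppose that $G_r$
is a contractive projection on $Y$. Then $G_rY$ is the range of the
contractive projection $G_rP$ on $X$. Apply Proposition 2.2 to this
projection, with $A$ so large that the corresponding operator $T_A$ satisfies
$\|(I-T_A)G_ry_s\|\le1/r$ for $s\le r$. We obtain the projections
$$G_r=F_0G_r,\quad F_1G_r,\quad\dots,\quad F_mG_r=:G_{r+1}.$$
The last one is contractive, and $\|G_{r+1}y_s\|\le1/r$ for $s\le r$.

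Joining these chains gives a decreasing sequence of commuting projections of
norm at most 3. It tends strongly to $0$, and its successive differences have
rank one. Nonzero vectors in the ranges of these differences form the
required basis. \qed

\head{3. Products of Diagonal and Averaging Operators}

From now on $\gamma<1$ is fixed. Let $R_n$ be the orthogonal projection of
$\IF^n$ onto $\IF\one$, and let $P_n=I-R_n$. Denote by $\cS_n$ the semigroup
generated by $P_n$, $R_n$ and the diagonal matrices whose entries are equal
to $1$ or have modulus at most $\gamma$. Its elements are Euclidean
contractions.

We first consider real vectors and diagonal matrices $D_1,\dots,D_T$ with
entries $0$ and $1$. Given $x\in\IR^n$, put $v(0)=x$ and
$$v(t)=D_tv(t-1)+\mu(t-1)(I-D_t)\one ,$$
where $\mu(t)$ is the mean of the coordinates of $v(t)$. In words, at time $t$
the coordinates on which $D_t$ vanishes are {\it reset} to the current mean.
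Since $v(t)-\mu(t-1)\one=D_tP_nv(t-1)$, we have
$$P_nv(t)=P_nD_tP_n\cdots D_1P_nx .$$
All coordinates of $v(t)$ stay between $\min x_a$ and $\max x_a$. If $u$ has
mean zero, then $P_nDu=Du+R_n(I-D)u$, so $\|P_nDu\|_1\le\|u\|_1$. Therefore
\begin{equation}\label{ends}
|\mu(t)|\le\|x\|_\infty,\qquad \|P_nv(t)\|_\infty\le2\|x\|_\infty,\qquad
\|P_nv(t)\|_1\le2\|x\|_1 .
\end{equation}
The energy $e(t)=|P_nv(t)|^2$ is nonincreasing. For $s\le t$, let $H(s,t)$ be
the set of coordinates which are not reset at any of the times
$s+1,\dots,t$.

\head{Lemma 3.1} {\sl For $s\le t$,
\begin{align}
\#H(s,t)\,\big(\mu(s)-\mu(t)\big)^2&\le e(s)-e(t),\label{held}\\
\sum_{a\notin H(s,t)}\big(v_a(t)-\mu(t)\big)^2&\le e(s)-e(t).\label{reset}
\end{align}}

{\sl Proof.} Let $\varphi$ be convex, and let $k$ be a subgradient of
$\varphi$ at $\mu=\mu(t-1)$. Summing over the coordinates reset at time $t$,
we get
$$\sum\big(\varphi(\mu)-\varphi(v_a(t-1))\big)\le k\sum\big(\mu-v_a(t-1)\big)
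=kn\big(\mu(t)-\mu\big)\le n\big(\varphi(\mu(t))-\varphi(\mu)\big).$$
So the Jensen gap $\sum_a\varphi(v_a(t))-n\varphi(\mu(t))$ is nonincreasing
in $t$. In particular, for every $c\in\IR$ this holds for
$$G_t(c)=\sum_a(v_a(t)-c)_+-n(\mu(t)-c)_+ .$$
We have $\int_\IR G_t=e(t)/2$. Except at finitely many points, the derivative
of $G_t$ equals $\#\{a:v_a(t)<c\}$ for $c<\mu(t)$, and $-\#\{a:v_a(t)>c\}$
for $c>\mu(t)$.

Suppose that $s\le r\le t$ and $\mu(r)\le\mu(t)$. Since
$G_s-G_t\ge G_r-G_t\ge0$, integration by parts over $[\mu(r),\mu(t)]$ gives
\begin{equation}\label{parts}
\int_{-\infty}^{\mu(t)}(G_s-G_t)\ge\int_{\mu(r)}^{\mu(t)}(c-\mu(r))
\Big(\#\{a:v_a(r)>c\}+\#\{a:v_a(t)<c\}\Big)\,dc .
\end{equation}

To prove (\ref{held}) we may assume $\mu(s)\le\mu(t)$, replacing $x$ by $-x$
if necessary. Take $r=s$ in (\ref{parts}). For almost every $c$, each
$a\in H(s,t)$ is counted once on the right, and (\ref{held}) follows.

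To prove (\ref{reset}), choose $r$ so that $\mu(r)$ is the minimum of $\mu$
on $[s,t]$. If $a\notin H(s,t)$, then $v_a(t)$ is a value of $\mu$ on this
interval, so $v_a(t)\ge\mu(r)$. If also $v_a(t)<\mu(t)$, then $a$ contributes
at least $(\mu(t)-v_a(t))^2/2$ to the right side of (\ref{parts}). By
symmetry, the coordinates with $v_a(t)>\mu(t)$ are controlled in the same way
by $\int_{\mu(t)}^\infty(G_s-G_t)$. Adding the two estimates gives
(\ref{reset}). \qed

Let $0<\eta\le1$. We call vectors $x_1,\dots,x_J$ in the Euclidean unit ball
of $\IF^n$ {\it $\eta$-separated} if there are numbers
$1\le h_1<\dots<h_J\le n$ with
$$\|x_j\|_1\le\eta\,h_j^{1/2}\quad(j\le J),\qquad
\|x_{j+1}\|_\infty\le\eta\,h_j^{-1/2}\quad(j<J).$$
The next lemma rests on the following dichotomy. A product can move the mass
of $x_j$ to new coordinates only during a period in which almost every
coordinate is reset. Such a period halves the energy of all the flatter
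vectors $x_{j+1},\dots,x_J$.

\head{Lemma 3.2} {\sl For every $J$ there is $\eta_J>0$ with the following
property. Let $W$ be a product of copies of $P_n$ and of diagonal matrices
with entries in $[0,1]$, and let $\Delta$ be the product of its diagonal
factors. If $x_1,\dots,x_J\in\IR^n$ are $\eta_J$-separated, then
$$\sum_{j=1}^J|Wx_j-\Delta x_j|\le6 .$$}

{\sl Proof.} The matrix $W-\Delta$ is affine in each entry of each diagonal
factor, so we may assume that these entries are $0$ or $1$. A diagonal factor
at the left end can be dropped, and one at the right end can be absorbed into
the $x_j$. Thus we may take $W=P_nD_TP_n\cdots D_1P_n$ and $\Delta=1_H$, where
$H=H(0,T)$.

Suppose that the $x_j$ are $\eta$-separated, and put $h_0=0$. Let $\mu_j$ and
$e_j$ be the mean and the energy of the process started at $x_j$, so that
$e_j\le1$. Put $y_j=Wx_j-\Delta x_j$.

On $H$ the vector $y_j$ has the constant value $-\mu_j(T)$. If $\#H<h_{j-1}$,
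then $|1_Hy_j|\le\eta$ by (\ref{ends}). If $\#H\ge h_j$, then
$|1_Hy_j|\le h_j^{-1/2}\|y_j\|_1\le3\eta$. At most one $j$ remains, and for
it $|y_j|\le2$. Hence
\begin{equation}\label{onH}
\sum_j|1_Hy_j|\le2+3J\eta .
\end{equation}

Off $H$ we have $y_j=Wx_j$. Let $r_j$ be the least $r\ge0$ with
$\#H(r,T)\ge h_j$, so that $0=r_0\le r_1\le\dots\le r_J\le T$. Call $j$
{\it active} if $\#H(r_{j-1},r_j)<h_j$.

Suppose that $j$ is not active. Applying (\ref{held}) to subintervals of
$[r_{j-1},r_j]$ and of $[r_j,T]$, we get
$$|\mu_j(u)-\mu_j(T)|\le2h_j^{-1/2}\qquad(u\ge r_{j-1}).$$
By (\ref{ends}), a single step changes $\mu_j$ by at most
$2\|x_j\|_1/n\le2h_j^{-1/2}$. So $Wx_j$ has modulus at most $4h_j^{-1/2}$ on
every coordinate whose last reset occurs at a time $u\ge r_{j-1}$. The other
coordinates outside $H$, if there are any, belong to $H(r_{j-1}-1,T)$, which
has fewer than $h_{j-1}$ elements. Using (\ref{ends}) again,
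\begin{equation}\label{inactive}
|(I-1_H)y_j|^2\le8h_j^{-1/2}\|x_j\|_1+4h_{j-1}\|x_j\|_\infty^2\le12\eta .
\end{equation}

Now suppose that $i$ is active and $j>i$. By (\ref{reset}) and (\ref{ends}),
$$e_j(r_i)\le\big(e_j(r_{i-1})-e_j(r_i)\big)+4h_i\|x_j\|_\infty^2 ,$$
and so $e_j(r_i)\le\frac12e_j(r_{i-1})+2\eta^2$. Consequently, if $j$ is the
$k$th active index, then
$$|(I-1_H)y_j|^2\le e_j(T)\le2^{1-k}+4\eta^2 .$$
Since $\sum_{k\ge1}2^{(1-k)/2}<3.5$, this estimate together with (\ref{onH})
and (\ref{inactive}) proves the lemma when $\eta$ is small enough. \qed

We pass to the whole semigroup by Stein's device of rotating the multipliers
analytically.

\head{Proposition 3.3} {\sl There is $\kappa>0$, depending only on $\gamma$,
such that the following hold for all $n$, all $W\in\cS_n$ and all
$x,z\in\IF^n$ with $|x|,|z|\le1$.
\begin{enumerate}
\item[{\rm(i)}]
$|\ip{Wx}z|\le\big(2\|x\|_1\max\{\|z\|_\infty,\,n^{-1/2}\}\big)^\kappa$.
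\item[{\rm(ii)}] If $x=J^{-1/2}(x_1+\dots+x_J)$, where $x_1,\dots,x_J$ are
$\eta_J$-separated, and if $x$ and $z$ have disjoint supports, then
$$|\ip{Wx}z|\le\max\big\{12J^{-1/2},\ 2\|x\|_1n^{-1/2}\big\}^\kappa .$$
\end{enumerate}}

{\sl Proof.} Assume first that $R_n$ is not a factor of $W$. If all diagonal
entries lie in $[0,1]$, then (\ref{ends}) and convexity give
$|\ip{Wx}z|\le2\|x\|_1\|z\|_\infty$. In case (ii) we also have
$\ip{\Delta x}z=0$. Lemma 3.2, applied to real and imaginary parts, then
gives $|\ip{Wx}z|\le12J^{-1/2}$.

Since $\gamma<1$, there is $\phi_0\in(0,\pi/2)$ such that every admissible
nonzero diagonal entry has the form $\exp(-te^{i\phi})$ with $t\ge0$ and
$|\phi|\le\phi_0$. Replace each such entry by $\exp(-te^{i\phi\zeta})$, keep
the zero entries, and call the resulting product $W(\zeta)$. On the strip
$0\le{\rm Re}\,\zeta\le\pi/(2\phi_0)$ the entries have modulus at most 1, so
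the analytic function $\ip{W(\zeta)x}z$ is bounded there by 1. On the line
${\rm Re}\,\zeta=0$ the entries lie in $[0,1]$, so the preceding bounds
apply. The three lines theorem at $\zeta=1$ gives (i) and (ii), with
$\kappa=1-2\phi_0/\pi$.

In the remaining case $W=W_2R_nW_1$, where $R_n$ is not a factor of $W_1$.
By what we have just proved,
$$|Wx|\le|\ip{W_1x}{n^{-1/2}\one}|\le(2\|x\|_1n^{-1/2})^\kappa ,$$
which implies both statements. \qed

\head{4. A Range Without an Unconditional Basis}

\head{Theorem 4.1} {\sl Let $\IF=\IR$ or $\IC$, and let $0\le\gamma<1$. There
are a Banach space $X$ over $\IF$ with a $\gamma$-absolute basis and a
projection $P$ on $X$ such that
\begin{enumerate}
\item[{\rm(i)}] $\|P\|=\|I-P\|=1$;
\item[{\rm(ii)}] the kernel of $P$ is spanned by a block basis with constant
coefficients;
\item[{\rm(iii)}] the range of $P$ has no unconditional basis.
\end{enumerate}}

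We comment on the statement before proving it.
\begin{enumerate}
\item For $\gamma$ close to 1 the basis of $X$ is 1-suppression unconditional
and has unconditional constant close to 1. For $\IF=\IC$ the statement is
false at $\gamma=1$, by \cite{KW}.
\item By Theorem 2.3 the range of $P$ has a Schauder basis. So the word
``unconditional'' cannot be removed from (iii).
\item The exponent $\kappa$ in Proposition 3.3 tends to $0$ as $\gamma\to1$.
The proof gives no information about real spaces with $\gamma=1$.
\end{enumerate}

We define the norm on the algebraic direct sum $\bigoplus_{n\ge2}\IF^n$,
whose summands we call {\it blocks}. Nonzero finitely supported vectors or
functionals are {\it successive} if they are carried by successive intervals
of blocks. Fix integers $m_j=2^{d_j}$ and $N_j$ such that $m_1=2$, $N_1=4$
and
\begin{equation}\label{growth}
m_j\ge m_{j-1}N_{j-1}^2,\qquad N_j\ge m_j^2N_{j-1}^{2d_j+1}\qquad(j\ge2).
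\end{equation}
Let $\cS_n^0$ be the dense subsemigroup of $\cS_n$ in which only diagonal
factors with rational entries are used. (A complex number is called rational
if its real and imaginary parts are.) Fix an injection $\sigma$ which assigns
an even integer $\sigma(l,f_1,\dots,f_r)>l$ to every odd $l$ and every
finite, possibly empty, sequence of finitely supported rational functionals.

Let $\cG$ be the smallest set of functionals with the following properties.
\begin{itemize}
\item[(a)] It contains every rational functional of Euclidean norm at most 1
which is carried by one block.
\item[(b)] If $f\in\cG$ and $W=\bigoplus W_n$ with $W_n\in\cS_n^0$, then
$f\circ W\in\cG$.
\item[(c)] If $k$ is even and $f_1,\dots,f_{N_k}\in\cG$ are successive, then
$m_k^{-1}\sum_rf_r\in\cG$.
\item[(d)] The same holds for odd $k$, provided that each $f_r$ is obtained
by rule (c) with the even index $\sigma(k,f_1,\dots,f_{r-1})$.
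\end{itemize}
A functional has {\it type $k$} if it equals $f\circ W$, where $W$ is as in
(b) and $f$ is obtained by (c) or (d) with index $k$. Every element of $\cG$
is carried by one block or has a type. On each block it has Euclidean norm at
most 1, and at most $1/m_k$ if it has type $k$. By (b), $\cG$ is closed under
restriction to any set of blocks.

Let $X$ be the completion under the norm $\|x\|=\sup_{f\in\cG}|f(x)|$. On
each block this is the Euclidean norm. By (b) and density, every operator
$\bigoplus W_n$ with $W_n\in\cS_n$ is a contraction on $X$. Hence the unit
vectors form a $\gamma$-absolute basis, and $P=\bigoplus P_n$ satisfies (i)
and (ii). Its range $Y$ consists of the vectors whose coordinates sum to zero
on every block. The next three lemmas prove (iii).

\head{Lemma 4.2} {\sl Let $n_1<n_2<\cdots$, and let $x_t\in Y$ be carried by
the block $\IF^{n_t}$, with $|x_t|\le1$. Then $(x_t)$ is weakly null. If
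$g_t\in\cG$ and
$$\sup\{|g_t(Wx_t)|:W\in\cS_{n_t}\}\to0,$$
then $g_t(Ux_t)\to0$ for every bounded operator $U$ on $Y$.}

{\sl Proof.} For $j\ge2$, a {\it $j$-average} is a vector
$(m_j/N_j)\sum_{t\in B}x_t$ with $\#B=N_j$.

\assertion1 A $j$-average $x$ satisfies $\|x\|\le2$. If $f$ has type $k$,
then $|f(x)|\le2/m_k$ for $k<j$, and $|f(x)|\le m_j/m_k$ for $k>j$.

The last estimate is immediate. For the others, we show by induction on $d$
that for every finite $B$,
$$\Big\|\sum_{t\in B}x_t\Big\|\le\max\{2^{-d},1/m_j\}\,\#B+N_{j-1}^d .$$
This is clear for $d=0$. A functional carried by one block gives at most 1,
and one of type $k\ge j$ gives at most $\#B/m_j$. One of type $k<j$ splits
$B$ into at most $N_{j-1}$ parts and carries the factor $1/m_k\le1/2$, so the
estimate for $d-1$ applies.

Now take $d=d_j$. For any partition of the index set of $x$ into at most
$N_{j-1}$ parts, the norms of the corresponding parts of $x$ add up to at
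most $1+m_jN_{j-1}^{d_j+1}/N_j\le2$. This proves the assertion.

In particular, the mean of any $N_j$ of the $x_t$ has norm at most $2/m_j$.
So $(x_t)$ is weakly null, and so is $(Ux_t)$.

Suppose that $g_t(Ux_t)\not\to0$. Passing to a subsequence and restricting
the $g_t$, we may assume that there are successive intervals of blocks
$E_t\ni n_t$ such that $g_t$ is carried by $E_t$, the part of $Ux_t$ outside
$E_t$ has norm at most $2^{-t}$, and $g_t(Ux_t)\to c\ne0$.

Fix an odd $l\ge3$. We use only indices $t$ so large that
$|g_t(Ux_t)-c|\le|c|/2$ and $|g_t(Wx_t)|\le1/N_l$ for all $W\in\cS_{n_t}$.
For $i=1,\dots,N_l$, choose successive sets $B_i$ of such indices by the
rules
$$j_i=\sigma(l,f_1,\dots,f_{i-1}),\qquad\#B_i=N_{j_i},\qquad
f_i=m_{j_i}^{-1}\sum_{t\in B_i}g_t .$$
Let $x^i$ be the $j_i$-average over $B_i$. For $L\subset\{1,\dots,N_l\}$ put
$z_L=\sum_{i\in L}x^i$.

\assertion2 If $f\in\cG$ is carried by one block or has type $k\ge l$, then
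$|f(z_L)|\le3$.

The first case is clear. By Assertion 1 and (\ref{growth}), a functional of
type $k>l$ with $k\ne j_i$ gives at most $2/N_l^2$ on $x^i$. Since the $j_i$
are distinct, this settles the case $k>l$.

For $k=l$, write $f=m_l^{-1}\sum_rf'_r\circ W$, where $(f'_r)$ is as in (d).
Put $j'_r=\sigma(l,f'_1,\dots,f'_{r-1})$. The terms $f'_r(Wx^i)$ with
$j'_r\ne j_i$ have moduli adding up to at most 2. If $j'_r=j_i$, then $r=i$
and $f'_s=f_s$ for all $s<i$, because $\sigma$ is injective. Hence for all
such pairs except the last we have $f'_i=f_i$, and then
$|f_i(Wx^i)|\le1/N_l$. The last pair gives at most 2. So
$|f(z_L)|\le5/m_l\le3$.

\assertion3 For all $d\ge0$ and all $L$, we have
$\|z_L\|\le2^{1-d}\,\#L+N_{l-1}^{d+1}$.

The case $d=0$ follows from Assertion 1. For the inductive step, by
Assertion 2, we need only consider $f$ of type $k<l$. It is $1/m_k$ times a
sum of at most $N_{l-1}$ successive members of $\cG$. At most $N_{l-1}$ of
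the vectors $x^i$ meet two or more of these members, and each of them
contributes at most 2. Group the other $x^i$ according to the member they
meet. The inductive hypothesis gives
$$|f(z_L)|\le2N_{l-1}+\tfrac12\big(2^{2-d}\,\#L+N_{l-1}^{d+1}\big)
\le2^{1-d}\,\#L+N_{l-1}^{d+1}.$$

With $d=2d_l$, we find that $z=\sum_{i\le N_l}x^i$ has norm at most
$3N_l/m_l^2$. On the other hand $m_l^{-1}\sum_if_i\in\cG$ by (d), and this
functional shows that
$$\|Uz\|\ge\frac{|c|N_l}{2m_l}-1 .$$
For large $l$ this contradicts the boundedness of $U$. \qed

\head{Lemma 4.3} {\sl For every $C\ge1$ there is $\delta_0>0$ with the
following property. Let $\sum_kS_k$ be an unconditionally convergent series
of operators of rank at most one on a finite dimensional Hilbert space $E$,
and put $S_K=\sum_{k\in K}S_k$. Suppose that for all $K,L\subset\IN$,
$$\|S_K\|\le C,\qquad\|S_KS_L-S_{K\cap L}\|\le\delta_0,\qquad
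\|S_\IN-I\|\le\delta_0 .$$
Then exactly $\dim E$ of the operators $S_k$ have norm at least $1/2$.}

{\sl Proof.} The implied constants below depend only on $C$. We have
$(2S_K-I)^2=I+O(\delta_0)$. So the binomial series defines a projection
$$\Pi_K=\tfrac12\Big(I+(2S_K-I)\big((2S_K-I)^2\big)^{-1/2}\Big)
=S_K+O(\delta_0).$$
Let $r(K)$ be its rank. If $K$ and $L$ are disjoint, consider the maps
$(u,v)\mapsto\Pi_{K\cup L}(u+v)$ and $w\mapsto(\Pi_Kw,\Pi_Lw)$ between
$\Pi_KE\oplus\Pi_LE$ and $\Pi_{K\cup L}E$. They are mutually inverse up to
$O(\delta_0)$. Hence $r$ is finitely additive if $\delta_0$ is small.

If $\|S_k\|<1/2$, then $\|\Pi_{\{k\}}\|<1$, so $r(\{k\})=0$. Otherwise
$\Pi_{\{k\}}\ne0$, and $S_k$ is injective on its range, so $r(\{k\})=1$.
Finally, $r(\{1,\dots,N\})=\dim E$ for all large $N$. \qed

\head{Lemma 4.4} {\sl The space $Y$ has no unconditional basis.}

{\sl Proof.} Suppose that it has one. For $K\subset\IN$ let $U_K$ be the
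associated basis projection, and for $\e\in\{-1,1\}^\IN$ let $U_\e$ be the
associated change of signs. Let $C\ge1$ bound the norms of all these
operators. Let $Q_n$ be the projection of $X$ onto the block $\IF^n$, and
define operators on $\IF^n$ by
$$T_{n,K}=Q_nU_KP_n,\qquad T_{n,\e}=Q_nU_\e P_n .$$
The operators $T_{n,\{k\}}$ have rank at most one. We shall count in two ways
those which have norm at least $1/2$.

\assertion1 For every $\delta>0$ there are $\eta>0$ and $n_0$ with the
following property. If $n\ge n_0$, $x\in P_n\IF^n$, $|x|\le1$, $g\in\cG$ and
$|g(Wx)|\le\eta$ for all $W\in\cS_n$, then $|g(U_Kx)|\le\delta$ for all $K$.

Otherwise there are $x_t$ and $g_t$ as in Lemma 4.2, and sets $K_t$, with
$|g_t(U_{K_t}x_t)|>\delta$. Since $(x_t)$ is weakly null, we may assume that
$\|x_t-U_{L_t}x_t\|\to0$ for some disjoint finite sets $L_t$. Put
$K=\bigcup_t(K_t\cap L_t)$. Then $\|U_Kx_t-U_{K_t}x_t\|\to0$, and this
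contradicts Lemma 4.2 for $U=U_K$.

Apply Assertion 1 to the functionals in $\cG$ which vanish on the $n$th
block. It gives $\sup_K\|(I-Q_n)U_KP_n\|\to0$. Consequently
\begin{equation}\label{mult}
\sup_{K,L}\|T_{n,K}T_{n,L}-T_{n,K\cap L}\|\to0,\qquad
\sup_{\e,\e'}\|T_{n,\e}T_{n,\e'}-T_{n,\e\e'}\|\to0 .
\end{equation}
Lemma 4.3 with $E=P_n\IF^n$ now shows that for all large $n$,
\begin{equation}\label{count}
\#\{k:\|T_{n,\{k\}}\|\ge1/2\}=n-1 .
\end{equation}

For the second count, fix a free ultrafilter $\cU$ on $\IN$. Let $\cH$ be the
ultraproduct of the Euclidean spaces $\IF^n$, and let $\Gamma$ be the
ultraproduct of the sets $\{1,\dots,n\}$. The vectors $e_a=(e_{a_n})$, for
$a=(a_n)\in\Gamma$, are orthonormal in $\cH$. Denote their closed span by
$\ell_2(\Gamma)$. A vector $(z_n)$ is orthogonal to $\ell_2(\Gamma)$ exactly
when $\lim_\cU\|z_n\|_\infty=0$.

A finite set $A\subset\Gamma$ is represented by sets $A_n$ of the same size.
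A finitely supported vector of $\ell_2(\Gamma)$ is represented by vectors
with the same coefficients. Given a sequence of sets $K=(K_n)$, or a sequence
of choices of signs $\e=(\e_n)$, we obtain the operators $T_K=(T_{n,K_n})$ and
$T_\e=(T_{n,\e_n})$ on $\cH$.

\assertion2 Every $T_\e$ maps $\ell_2(\Gamma)$ into itself. If
$x_1,z_1,x_2,z_2,\dots$ are finitely supported unit vectors in
$\ell_2(\Gamma)$ with pairwise disjoint supports, then
$\ip{T_\e x_j}{z_j}\to0$.

For $x=(x^{(n)})$ and $z=(z^{(n)})$ in the unit ball of $\cH$, put
$$p(x,z)=\lim_\cU\ \sup_{W\in\cS_n}|\ip{Wx^{(n)}}{z^{(n)}}| .$$
Apply Assertion 1 to $P_nx^{(n)}$ and to rational approximations of the
functional given by $z^{(n)}$. Since $U_\e$ is a difference of two basis
projections, we see that $\ip{T_\e x}z\to0$ uniformly as $p(x,z)\to0$.

If $z\perp\ell_2(\Gamma)$, then $p(e_a,z)=0$ by Proposition 3.3(i). This
proves the first statement.

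Suppose that the second statement fails. Both sequences are weakly null, so
after passing to a subsequence there is $c\ne0$ with
$$|\ip{T_\e x_j}{z_j}-c|\le|c|/4\quad\hbox{for all }j,\qquad
\sum_{i\ne j}|\ip{T_\e x_i}{z_j}|\le|c|/4 .$$
Given $J$, choose successive finite sets $B_1,\dots,B_J$ and put
$\tilde x_i=(\#B_i)^{-1/2}\sum_{j\in B_i}x_j$. We have
$\|\tilde x_i\|_\infty\le(\#B_i)^{-1/2}$. So if each $B_i$ is large enough in
terms of the preceding ones, the representatives of
$\tilde x_1,\dots,\tilde x_J$ are $\eta_J$-separated for $\cU$-almost all
$n$.

Let $x=J^{-1/2}\sum_i\tilde x_i$, and form $z$ from the $z_j$ with the same
coefficients. Then $|\ip{T_\e x}z|\ge|c|/2$, while
$p(x,z)\le(12J^{-1/2})^\kappa$ by Proposition 3.3(ii). For large $J$ this is
impossible.

\assertion3 For every $\delta>0$ there is a finite set $F\subset\Gamma$ such
that $\|(I-1_A)T_\e1_A\|\le\delta$ for all $\e$ and all finite
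$A\subset\Gamma\setminus F$.

Otherwise there are disjoint finite sets $A^j$ and signs $\e^j$, $j\in\IN$,
for which these norms exceed $\delta$. We first replace the $\e^j$ by a
single choice of signs. For $\theta\in\{-1,1\}^\IN$ put
$$\beta_{n,j}(\theta)=\|(I-1_{A^j_n})T_{n,\theta}1_{A^j_n}\| .$$
By (\ref{mult}), uniformly in $\theta$ and $\theta'$,
$$\beta_{n,j}(\theta\theta')\le C\beta_{n,j}(\theta)+C\beta_{n,j}(\theta')
+o(1).$$
Let $\Omega_{n,j}=\{\theta:\beta_{n,j}(\theta)>\delta/(3C)\}$. For each $j$
and $\cU$-almost all $n$, this set contains $\theta$ or $\theta\e^j_n$ for
every $\theta$. So its Haar measure is at least $1/2$.

The joint distributions of the indicators of
$\Omega_{n,1},\Omega_{n,2},\dots$ converge along $\cU$ to a probability on
$\{0,1\}^\IN$. Under it, each coordinate equals 1 with probability at least
$1/2$. By Fatou's lemma its support contains the indicator of an infinite set
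$M$. Thus for every $r$, the intersection of the sets $\Omega_{n,j}$ with
$j\in M$ and $j\le r$ is nonempty for $\cU$-almost all $n$. Choose $\e_n$ in
such an intersection, with $r\le n$ as large as possible. Then $\e=(\e_n)$
satisfies
$$\|(I-1_{A^j})T_\e1_{A^j}\|\ge\delta/(3C)\qquad(j\in M).$$

For $j\in M$, choose a unit vector $x_j$ supported on $A^j$ at which this
norm is attained. The vectors $w_j=(I-1_{A^j})T_\e x_j$ are weakly null, and
they lie in $\ell_2(\Gamma)$ by Assertion 2. So along a subsequence we can
approximate $w_j/|w_j|$ by finitely supported unit vectors $z_j$ in such a
way that all the $x_j$ and $z_j$ have disjoint supports. Then
$|\ip{T_\e x_j}{z_j}|\ge\delta/(6C)$, contrary to Assertion 2.

\assertion4 For $\cU$-almost all $n$, at least $n$ of the operators
$T_{n,\{k\}}$ have norm at least $1/2$.

Choose $\delta$ with $3C\delta\le\delta_0$ and $4C\delta<1/2$, and take $F$
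from Assertion 3. Each $T_K$ is the mean of two operators $T_\e$, so
Assertions 2 and 3 hold for it too. In particular $1_FT_K$ has norm at most
$\delta$ on $\ell_2(\Gamma\setminus F)$, and this space contains the range of
$(I-1_F)T_L1_F$. With (\ref{mult}) this gives
$$\|1_FT_K1_FT_L1_F-1_FT_{K\cap L}1_F\|\le C\delta .$$
Also $|(I-1_{\{a\}})T_Ke_a|\le\delta$ for $a\notin F$.

These inequalities hold for all sequences $K$, $L$ and all
$a\in\Gamma\setminus F$. Therefore, for $\cU$-almost all $n$, the following
hold for all $K,L\subset\IN$ and all $a\in\{1,\dots,n\}\setminus F_n$:
\begin{align}
\|1_{F_n}T_{n,K}1_{F_n}T_{n,L}1_{F_n}-1_{F_n}T_{n,K\cap L}1_{F_n}\|
&\le2C\delta,\label{onF}\\
|(I-1_{\{a\}})T_{n,K}e_a|&\le2\delta.\label{offF}
\end{align}
Fix such an $n$, sufficiently large. Since $T_{n,\IN}=P_n$, the compressions
of $T_{n,\IN}$ to $F_n$ and to single coordinates are within $\delta_0$ of
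the identity.

By (\ref{onF}) and Lemma 4.3, there are $\#F$ indices $k$ with
\begin{equation}\label{bigF}
\|1_{F_n}T_{n,\{k\}}1_{F_n}\|\ge1/2 .
\end{equation}

Now let $a\notin F_n$. By (\ref{offF}) and (\ref{mult}), the scalars
$\ip{T_{n,K}e_a}{e_a}$ satisfy the hypotheses of Lemma 4.3 in dimension one.
So there is an index $k(a)$ with $|\ip{T_{n,\{k(a)\}}e_a}{e_a}|\ge1/2$. By
(\ref{offF}), a unit vector spanning the range of $T_{n,\{k(a)\}}$ lies within
$4\delta<1/2$ of the line $\IF e_a$. Hence the indices $k(a)$ are distinct.
For the same reason $\|1_{F_n}T_{n,\{k(a)\}}\|\le4C\delta<1/2$, so none of
them satisfies (\ref{bigF}). We have found $\#F+(n-\#F)=n$ indices, as
asserted.

Assertion 4 contradicts (\ref{count}). This proves the lemma and completes
the proof of Theorem 4.1. \qed

\end{document}
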